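\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Timelike conformal isoparametric hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the timelike conformal isoparametric hypersurfaces of dimension $n\ge3$ in Lorentzian space forms, with no assumption on the Jordan type of the shape operator. Those with real principal curvatures are null scrolls over Riemannian isoparametric hypersurfaces, and they involve arbitrary functions of one variable. The others are conformal images of isoparametric hypersurfaces or of their standard extensions. We also classify the Dupin hypersurfaces with constant M\"obius curvatures in space forms of every signature.
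\end{abstract}

\section{Introduction}

A nondegenerate hypersurface of a pseudo-Riemannian space form is \emph{isoparametric} if its shape operator has constant characteristic polynomial. This condition is not conformally invariant. Its conformal counterpart asks that the conformal form $C$ vanish and that the conformal shape operator $B$ have constant characteristic polynomial. Such hypersurfaces are called \emph{conformal isoparametric} (Definition \ref{def}).

In Riemannian space forms they were introduced, under the name M\"obius isoparametric, by Li, Liu, Wang and Zhao \cite{LLWZ}. Rodrigues and Tenenblat \cite{RT} identified those with $r\ge3$ distinct principal curvatures $\lambda_i$. They are the Dupin hypersurfaces whose M\"obius curvatures $(\lambda_i-\lambda_j)/(\lambda_i-\lambda_k)$ are constant. Li, Qing and Wang \cite{LQW} proved that each of these comes from an isoparametric hypersurface of a sphere, either directly or by taking a cone. Li and Nie \cite{LN} obtained the corresponding classification for spacelike hypersurfaces of Lorentzian space forms.

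On a timelike hypersurface the shape operator can have Jordan blocks or non-real eigenvalues. Both phenomena already occur for isoparametric hypersurfaces; see Nomizu \cite{No}, Hahn \cite{Ha}, Magid \cite{Ma} and Xiao \cite{Xi}. Nie, Li, He and Wu \cite{NLHW} treated conformal isoparametric hypersurfaces with two principal curvatures in Lorentzian conformal space. To our knowledge the general timelike case has remained open. We settle it here.

The answer contains a family that has no Riemannian or spacelike analogue. For the simplest members, take any unit speed timelike curve $\gamma$ in $\R^{n+1}_1$, a parallel orthonormal frame $e_1,\dots,e_n$ of its normal bundle, and an isoparametric hypersurface $L\subset\mathbb S^{n-1}$ that is not totally geodesic. The light rays that leave $\gamma$ in the directions of $L$ sweep out the hypersurface
$$x(t,\rho,q)=\gamma(t)+\rho\Big(\gamma'(t)+\sum_i q_ie_i(t)\Big),\qquad q\in L,\quad \rho\neq0 .$$
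It is conformal isoparametric for every $\gamma$. We call it a \emph{null scroll} over $L$. General null scrolls are defined in Section \ref{examples}, along with \emph{standard extensions}, which are the cones, cylinders and rotational hypersurfaces of arbitrary signature.

\begin{Theorem}\label{main}
Let $M^n$, $n\ge3$, be a timelike conformal isoparametric hypersurface of a Lorentzian space form. Near each point of an open dense subset, it is conformally equivalent to an open part of one of the following:

(1) a null scroll over an isoparametric hypersurface of a Riemannian space form;

(2) a timelike isoparametric hypersurface of a Lorentzian space form that has a pair of non-real principal curvatures;

(3) a timelike standard extension of a hypersurface as in (2), of dimension at least two, in de Sitter or anti-de Sitter space.

\noindent Conversely, all these hypersurfaces are conformal isoparametric.
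\end{Theorem}

As in the Riemannian case, the theorem takes the isoparametric hypersurfaces of space forms as its building blocks. Together with M\"unzner's theorem \cite{Mu} it gives the following.

\begin{Corollary}\label{number}
If $M^n$ is as in Theorem \ref{main} and its principal curvatures are real, then their number is $r=2,3,4,5$ or $7$. Each value occurs with a non-diagonalizable shape operator. If $r\ge3$, no open part of $M^n$ is conformally equivalent to an isoparametric hypersurface.
\end{Corollary}

In any signature, we call a nondegenerate hypersurface \emph{Dupin} if its shape operator is diagonalizable over $\R$ and each principal curvature is constant along its eigendistribution. The second theorem extends the M\"obius classifications of \cite{LQW} and \cite{LN} to all signatures.

\begin{Theorem}\label{dupin}
Let $M^n$ be a Dupin hypersurface of a pseudo-Riemannian space form, with $r\ge3$ distinct principal curvatures and constant M\"obius curvatures. Then it is locally conformally equivalent to an isoparametric hypersurface of a space form, or to a standard extension of an isoparametric hypersurface of a non-flat space form.
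\end{Theorem}

\begin{Corollary}\label{timelikedupin}
If $M^n$ in Theorem \ref{dupin} is a timelike hypersurface of a Lorentzian space form, then it is locally conformally equivalent to a standard extension of an isoparametric hypersurface of a round sphere or of a hyperbolic space.
\end{Corollary}

We work with $B$ and the Blaschke tensor $A$ as commuting Codazzi tensors,   and use a Cartan identity on each line through their joint eigenvalues. In the Riemannian case this device is due to \cite{LQW}. The proof there diagonalizes both tensors and uses the signs of sectional curvatures, and neither step is available here. We prove the identity in a trace form that allows Jordan blocks and does not presuppose that the eigenvalues of $A$ are constant. We then combine the reflection argument of M\"unzner \cite{Mu} and Terng \cite{Te} with a signature argument. It shows that a real curvature normal which carries the time direction is orthogonal to all the others. The resulting hypersurfaces are partial tubes in the sense of Carter and West \cite{CW}. Null scrolls generalize the B-scrolls of Graves \cite{Gr} and related examples of Magid \cite{Ma}.

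Section \ref{invariants} sets up the conformal invariants. Section \ref{examples} constructs and characterizes the examples. Theorem \ref{main} is proved in Section \ref{proof1} and Theorem \ref{dupin} in Section \ref{proof2}. Appendix \ref{app} contains the facts about Codazzi tensors that we need.

\section{Conformal invariants of hypersurfaces}\label{invariants}

We use the light cone formalism of \cite{Wa}. Let $x:M^n\to\R^{n+1}_p$ be a connected nondegenerate hypersurface. After reversing the sign of the metric if necessary, its unit normal is spacelike. Timelike hypersurfaces of Lorentzian space forms are the case $p=1$.

Put $\E=\R^{n+3}_{p+1}$. For $0\ne\zeta\in\E$, the section $\ip{\cdot}{\zeta}=-1$ of the light cone is a space form of curvature $-\ip\zeta\zeta$. All these sections are conformal to open subsets of the projectivized cone, on which $O(\E)$ acts conformally.

Let $Y:M\to\E$ be a lift of $x$ to the light cone, and give $M$ the metric $\ip{dY}{dY}$. The normal bundle of $Y$ has signature $(+,+,-)$. It has a frame $Y,N,\xi$ with $\ip YN=\ip\xi\xi=1$ and all other products zero. The equations
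\begin{equation}\label{structure}
d\xi=-dY\circ B-C\,Y,\qquad dN=dY\circ A+C\,\xi,\qquad \tr B=0
\end{equation}
define $A$, $B$ and $C$, the last one fixing $\xi$ up to sign. The operator $B$ is a multiple of the trace-free shape operator of $x$. Replacing $Y$ by $\varphi Y$ replaces $B$ by $\varphi^{-1}B$.

\begin{Definition}\label{def}
The hypersurface $x$ is \emph{conformal isoparametric} if, for some lift, $C=0$ and $B$ has constant characteristic polynomial with $r\ge2$ distinct complex roots.
\end{Definition}

The usual definition assumes $\tr B^2\ne0$ and uses the lift with $|\tr B^2|=(n-1)/n$. It is a special case of ours.

Assume from now on that $x$ is conformal isoparametric. Then $Y,N,\xi$ are parallel normal fields. Let $\nu$ be the three-dimensional space of their constant linear combinations, and let $\nu_q\subset\E$ be the normal space at $q$. For $\eta\in\nu$ define $S_\eta$ by $d\eta=-dY\circ S_\eta$. Thus
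$$S_Y=-I,\qquad S_N=-A,\qquad S_\xi=B .$$
The Ricci and Codazzi equations of $Y$ say that the $S_\eta$ commute and that each $\nabla S_\eta$ is totally symmetric. If $h$ is the second fundamental form of $Y$, the Gauss equation reads
\begin{equation}\label{gauss}
R(X,U)U'=S_{h(U,U')}X-S_{h(X,U')}U .
\end{equation}

Let $(a_j,b_j)$, $j=1,\dots,n$, be the joint complex eigenvalues of $(A,B)$, repeated with algebraic multiplicity. The \emph{curvature normals} are
$$v_j=-a_jY-N+b_j\xi\in\nu\otimes\C .$$
The eigenvalues of $S_\eta$ are the numbers $\ip{v_j}\eta$, and
\begin{equation}\label{normals}
\ip{v_j}Y=-1,\qquad \ip{v_i}{v_j}=a_i+a_j+b_ib_j .
\end{equation}
Here $\ip{\cdot}{\cdot}$ is extended complex bilinearly. By \eqref{normals}, distinct curvature normals are never proportional.

\begin{Lemma}\label{iso}
If $S_\zeta=0$ for some $0\neq\zeta\in\nu$, then $x$ is conformally equivalent to an isoparametric hypersurface of a space form. The converse holds when $\tr B^2\ne0$.
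\end{Lemma}

\begin{proof}
The vector $\zeta$ is constant. If $\ip\zeta Y=0$, then $\zeta$ is a combination of $\xi$ and $Y$, so $B$ is scalar. This is excluded. Hence, after scaling $\zeta$, the lift $Y$ lies in the space form $\ip\cdot\zeta=-1$. Its unit normal there is $\xi+cY$ for a constant $c$, and its shape operator is $B-cI$.

Conversely, the lift of an isoparametric hypersurface to its own space form has constant $\tr B^2$. If $\tr B^2\ne0$, this lift is therefore a constant multiple of $Y$. The vector $\zeta$ that defines the space form is then a constant normal field of $Y$.
\end{proof}

We also regard each $\zeta\in\nu$ as a map $M\to\E$.

\begin{Lemma}\label{focal}
Let $TM=\V\oplus\Hh$ be an orthogonal splitting such that $S_\zeta$ vanishes on $\V$ and is invertible on $\Hh$. Then locally $\zeta$ is a submersion onto a nondegenerate submanifold $F\subset\E$, with fibres tangent to $\V$. At $\zeta(q)$ the tangent space of $F$ is $dY(\Hh_q)$, and its normal space is $dY(\V_q)\oplus\nu_q$. For $\eta\in\nu$, the shape operator of $F$ in the direction $\eta(q)$ corresponds under $dY$ to
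$$\tilde S_{\eta(q)}=-S_\eta S_\zeta^{-1}|_{\Hh_q}.$$
\end{Lemma}

\begin{proof}
This follows from $d\zeta=-dY\circ S_\zeta$ and $d\eta=-dY\circ S_\eta$, since $\eta$ is a field of normals to $F$ along the map $\zeta$.
\end{proof}

\section{Standard extensions and null scrolls}\label{examples}

\subsection{Examples}

Both constructions start from the same data. Let $T\oplus Z$ be an orthogonal sum of pseudo-Euclidean spaces and let $0\ne H\in Z$. Put
\begin{gather*}
Q_H=\{y\in Z:\ip yy=0,\ \ip yH=-1\},\qquad Z_0=Z\cap H^\perp,\\
\Sigma_T=\{X+\tau H:\ X\in T,\ \ip XX-2\tau+\tau^2\ip HH=0\}.
\end{gather*}
These $Q_H$ and $\Sigma_T$ are space forms of curvatures $-\ip HH$ and $\ip HH$. We keep only the component of $\Sigma_T$ through $0$. For $y\in Q_H$ and $u\in T\oplus\R H$, the equation of $\Sigma_T$ says exactly that $y+u$ is null.

Let $y:L\to Q_H$ be an isoparametric hypersurface, not totally geodesic, with spacelike unit normal $e$. The fields $e$ and $H+\ip HH y$ are parallel normal fields of $L$ in $Z$. They span the normal vectors that lie in $Z_0$. In this subsection $z,z'$ denote constant combinations of these two fields.

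\begin{Definition}
If $T\oplus Z=\E$, the \emph{standard extension} of $L$ is the hypersurface with lift
$$Y=y+u:\ L\times\Sigma_T\to\E .$$
\end{Definition}

In Euclidean space this is the cone, the cylinder or the rotational hypersurface over $L$, according as $\ip HH$ is negative, zero or positive. The fields $Y$ and $z$ are parallel and span the normal bundle. The operator $S_z$ is zero on $T\Sigma_T$ and is the shape operator of $L$ in the direction $z$ on $TL$. So a standard extension is conformal isoparametric.

\begin{Definition}
Let $T\oplus Z=\R^{n+1}_1$ with $T$ Euclidean, possibly zero, so that $Q_H$ is Riemannian. Let $\gamma(t)\in\R^{n+1}_1$ and $\Lambda(t)\in O(n,1)$ be curves with
\begin{equation}\label{transport}
\gamma'\perp\Lambda Z_0,\qquad \Lambda'Z_0\perp\Lambda Z_0 .
\end{equation}
The \emph{null scroll} over $L$ along $(\gamma,\Lambda)$ is
$$x=\gamma(t)+\rho\,\Lambda(t)(y+u),\qquad u\in\Sigma_T,$$
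on the set where $\rho\ne0$ and $\ip{\gamma'}{\Lambda(y+u)}\ne0$.
\end{Definition}

The example in the introduction is the case $T=0$, $\Lambda H=\gamma'$.

To describe null scrolls conformally, write $\E=\R\ell\oplus\R\ell^*\oplus\R^{n+1}_1$, with $\ell,\ell^*$ null and $\ip\ell{\ell^*}=1$. Embed $\R^{n+1}_1$ in the light cone by $w\mapsto\ell+w-\frac12\ip ww\ell^*$. The motions $w\mapsto\gamma+\Lambda w$ are induced by the elements $G\in O(\E)$ that fix $\ell^*$. With $s=1/\rho$ and $\Omega=G^{-1}G'$, the scroll has the lift
\begin{equation}\label{scroll}
Y=G(t)Y_0,\qquad Y_0=y+u+s\ell .
\end{equation}
Its defining conditions become
\begin{equation}\label{omega}
\ip{\Omega w}{w'}=0\ \text{ for all }w,w'\in Z_0\oplus\R\ell,\qquad \delta:=\ip{\Omega\ell}{Y_0}\ne0 .
\end{equation}

Any curve $G$ in $O(\E)$ that satisfies \eqref{omega} gives, locally, a conformal image of a null scroll. Indeed, after a fixed conformal transformation we have $\ip{G\ell}{\ell^*}\ne0$ and $\ip Y{\ell^*}\ne0$. The isometries that preserve $\R\ell$ and act trivially on $\ell^\perp/\R\ell$ act simply transitively on the null vectors not orthogonal to $\ell$. Multiplying $G$ on the right by a curve of such isometries, we can arrange $G\ell^*=\ell^*$. This only changes the coordinate $s$, and it preserves \eqref{omega}.

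\begin{Proposition}\label{scrollprop}
A null scroll is a timelike conformal isoparametric hypersurface. Up to a common shift, the eigenvalues of $B$ are the principal curvatures of $L$ together with $n-\dim L$ zeros.
\end{Proposition}

\begin{proof}
The tangent space of \eqref{scroll} is the image under $G$ of the span of $\Omega Y_0$, $\ell$, $T\Sigma_T$ and $TL$. The last two spaces are spacelike, mutually orthogonal and orthogonal to $\ell$. Moreover $\ip{\Omega Y_0}\ell=-\delta$. So $Y$ is a Lorentzian immersion.

The fields
$$\tilde z=G(z+\varphi_z\ell),\qquad \varphi_z=\ip{\Omega Y_0}z/\delta,$$
are normal. Together with $Y$ they span the normal bundle, because $\delta\ne0$ forces $Y_0\notin Z_0\oplus\R\ell$. We have $\ip{d\tilde z}Y=d\ip zy=0$, and \eqref{omega} gives $\ip{d\tilde z}{\tilde z'}=\ip{dz}{z'}=0$. So the $\tilde z$ are parallel.

By \eqref{omega}, $\partial_s\varphi_z=0$, and hence $S_{\tilde z}\partial_s=0$. Being self-adjoint, $S_{\tilde z}$ therefore maps $TM$ into $\partial_s^\perp=\ker dt$. On $\partial_s^\perp/\R\partial_s=T\Sigma_T\oplus TL$ it induces the sum of zero and the shape operator of $L$ in the direction $z$. Finally, $\tilde e$ is a unit normal orthogonal to $Y$, so $\xi=\tilde e+cY$ for a constant $c$.
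\end{proof}

\begin{Example}\label{jordan}
Let $w(t)$ be any curve in $Z$. Define $G$ by $G(0)=I$ and
$$\Omega\ell=H,\quad \Omega\ell^*=w,\quad \Omega T=0,\quad \Omega X=-\ip HX\ell^*-\ip wX\ell\quad(X\in Z).$$
Then \eqref{omega} holds near $u=0$, where $\delta=-1$.

Suppose $T=0$. Then $\varphi_e=0$, so $\partial_t\tilde e=-\ip we G\ell$ and $S_{\tilde e}\partial_t=\ip we\,\partial_s$. Thus $B$ has a Jordan block wherever $\ip we\ne0$.

Suppose instead $w=0$, and put $T'=T\oplus\R\ell\oplus\R\ell^*$. Then $Y-y\in T'\oplus\R H$ and $Y$ is null, so $Y-y\in\Sigma_{T'}$. Hence the standard extension of $L$ by the Lorentzian space $T'$ is locally a conformal image of a null scroll.
\end{Example}

\subsection{A characterization}

\begin{Theorem}\label{char}
Let $x$ be conformal isoparametric, with constant curvature normals. Let $v_0$ be a real curvature normal that is orthogonal to all the others and does not lie in their span. Let $D_0$ be its generalized eigenspace, and suppose that all $S_\eta$ are diagonalizable over $\C$ on $D_0^\perp$.

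(a) If all $S_\eta$ are scalar on $D_0$, then $x$ is locally a standard extension, with $T$ isometric to $D_0$ and $\ip HH=\ip{v_0}{v_0}$.

(b) If $M$ and $D_0$ are Lorentzian and $\dim D_0\ge2$, then $x$ is conformally equivalent to a null scroll near each point of an open dense set.
\end{Theorem}

\begin{proof}
\emph{The focal submanifold.} Choose $\zeta\in\nu$ orthogonal to the other curvature normals, with $\ip\zeta{v_0}=-1$. Apply Lemma \ref{focal} with $\Hh=D_0$ and $\V=D_0^\perp$, and write $f:F\to\E$ for the inclusion. Since $S_{v_0}$ vanishes on $\V$, the field $v_0$ descends to a parallel normal field $H$ of $F$.

For $z\in\nu_q$ the operator $\tilde S_z$ has the single eigenvalue $\ip zH$. A fibre of $\zeta$ is mapped by $Y$ onto a nondegenerate submanifold of one normal space of $F$. The normal spaces of this submanifold are the spaces $\nu_q$, and $Y(q)\in\nu_q$. By the tubular neighbourhood theorem, their union has nonempty interior in that normal space of $F$. Nilpotency is a polynomial condition, so
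$$N_z:=\tilde S_z-\ip zH I$$
is nilpotent for every normal vector $z$ of $F$. In case (a) the same argument gives $N_z=0$. In case (b) the $N_z$ commute, by Lemma \ref{algebra}(2). In both cases the normal bundle of $F$ is flat.

Let $\Phi_p:Z\to N_pF$, $p\in F$, be a parallel isometric trivialization, where $Z$ is the normal space at a base point $p_0$. We regard $H$ as an element of $Z$. Then
\begin{equation}\label{dphi}
d\Phi(z)=-\ip zH\,df-df\circ N_z,\qquad z\in Z .
\end{equation}
Write $Y=\Phi(y)$ with $y:M\to Z$. The differential $dy$ is the part of $dY$ normal to $F$, so it has kernel $D_0$. Thus locally $M=F\times L$, and $y$ is an immersion of $L$. By \eqref{normals} it is a hypersurface of $Q_H$. Its unit normal corresponds to $\xi+b_0Y$, so its shape operator is $(B-b_0I)|_\V$. Hence $L$ is isoparametric, and it is not totally geodesic because $r\geq2$.

\emph{The umbilical case.} Suppose that $N_z=0$ near $p_0$ for all $z$. The second fundamental form of $F$ is then $\ip\cdot\cdot H$, and $H$ is parallel. So $TF\oplus\R H$ is a constant subspace $T\oplus\R H$ of $\E$, where $T=T_{p_0}F$. It contains $u=f-f(p_0)$. Integrating \eqref{dphi} gives $Y=y+u$. Since $Y$ is null, $u\in\Sigma_T$. This proves (a). By Example \ref{jordan}, it also proves (b) near such a point.

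\emph{The non-umbilical case.} It remains to treat an open set on which some $N_z$ is nonzero and has constant rank. By Lemma \ref{algebra}(2), there is a null vector field $l$ on $F$ such that
$$N_z(TF)\subset l^\perp,\qquad N_z(l^\perp)\subset\R l,\qquad N_zl=0$$
for every $z$. Each $N_z$ is a Codazzi tensor. So Lemma \ref{kundt} shows that $l^\perp$ is autoparallel and that $\nabla_Xl\in\R l$ for $X\in l^\perp$. On $l^\perp$ the second fundamental form of $F$ is $\ip\cdot\cdot H$. Consequently $\R l$ and $l^\perp\oplus\R H$ are constant subspaces of $\E$ along each leaf of $l^\perp$.

Write $Z^\perp=\R\ell\oplus\R\ell^*\oplus T$ with $T$ Euclidean. Take a curve $p(t)$ transverse to the leaves, and choose $G(t)\in O(\E)$ with
$$G|_Z=\Phi_{p(t)},\qquad G\ell=l_{p(t)},\qquad G(\R\ell\oplus T)=l^\perp_{p(t)} .$$
On the leaf through $p(t)$ we have $f-f(p(t))\equiv Gu$ modulo $G\ell$, with $u\in T\oplus\R H$. Integrating \eqref{dphi} along the leaf gives $Y=G(y+u+s\ell)$ for some function $s$. Again $u\in\Sigma_T$, because $Y$ is null.

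For $z\in Z_0$, equation \eqref{dphi} gives $G\Omega z=-N_zp'\in l^\perp$. This vector is orthogonal to $GZ$ and to $G\ell$, which is the first condition in \eqref{omega}. The second condition holds because the metric of $M$ is Lorentzian: if $\delta=0$, then $dY$ would take values in $(G\ell)^\perp$, and $G\ell$ would be a tangent vector orthogonal to $TM$.
\end{proof}

If $D_0$ is a timelike line, then (a) applies and gives a standard extension with $T=\R^1_1$. This is the one degenerate member of the family: it has no room for null rulings inside $D_0$. We count it among the null scrolls, as follows.

\begin{Definition}\label{thin}
A standard extension of a Riemannian isoparametric hypersurface by a timelike line $T=\R^1_1$ is called a \emph{degenerate null scroll}. In Theorem \ref{main}(1), null scrolls include the degenerate ones.
\end{Definition}

The conclusion of Proposition \ref{scrollprop} holds for degenerate null scrolls, by the description of standard extensions above.

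\section{Proof of Theorem \ref{main}}\label{proof1}

We first show that the curvature normals are constant. Next we show that they are permuted by reflections. The reflections force the hypotheses of Lemma \ref{iso} or of Theorem \ref{char}.

The first two steps are needed again in Section \ref{proof2}. In Sections \ref{constancy} and \ref{reflections} we therefore assume that $x$ is conformal isoparametric and that one of the following holds:

(L) $M$ is Lorentzian and $n\ge3$;

(D) $B$ is diagonalizable over $\R$, in any signature.

\noindent In case (L) we work near points where the operators that occur have locally constant Jordan type. These points form an open dense set.

\subsection{The eigenvalues of the Blaschke tensor}\label{constancy}

Let $b$ be a real eigenvalue of $B$ whose eigenspace $\V$ is nondegenerate, and let $a$ be an eigenvalue of $A|_\V$. Proposition \ref{cartan}(3), with $\eta=\xi-tN$, gives
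\begin{equation}\label{cartant}
\sum_{b_j\ne b}\frac{a+a_j+bb_j}{(b_j-b)+t(a_j-a)}=0
\end{equation}
for all small $t$. Put $\tau_j=b_j-b$, $s_j=(a_j-a)/\tau_j$ and $\kappa=2a+b^2$. The numerators are $\kappa+\tau_j(b+s_j)$. Separating the terms by their slopes $s_j$, we get
\begin{equation}\label{line}
\sum_{s_j=s}\frac{a+a_j+bb_j}{b_j-b}=\sum_{s_j=s}\Big(\frac\kappa{\tau_j}+b+s\Big)=0\qquad\text{for each }s\in\C .
\end{equation}

\begin{Proposition}\label{constant}
The curvature normals are constant elements of $\nu\otimes\C$.
\end{Proposition}

\begin{proof}
Let $\V$ be as above. By Proposition \ref{cartan}(2), the eigenvalues of $A|_\V$ are constant along $\V^\perp$, and the pairs $(a_j,b_j)$ with $b_j\ne b$ are constant along $\V$. Choose $k\ge1$ with $\sum_j\tau_j^{-k}\ne0$. The coefficient of $t^{k-1}$ in \eqref{cartant} is
$$\sum_j\tau_j^{-k}(a+a_j+bb_j)(a-a_j)^{k-1}=0 .$$
This is a polynomial equation of degree $k$ for $a$, and its coefficients are constant along $\V$. So the eigenvalues of $A|_\V$ are constant. In case (D) every eigenspace of $B$ is nondegenerate, and we are done.

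In case (L) it remains to treat the Lorentzian block $V_0$ of $B$ (see Appendix \ref{app}). Since $n\ge3$ and $r\ge2$, there is a spacelike eigenspace. Fix one of its constant pairs $(a,b)$. Let $(a_i,b_i)$ belong to $V_0$, with slope $s=s_i$.

If some pair from a spacelike eigenspace also has slope $s$, then $s$ lies in a fixed finite set. Otherwise \eqref{line} involves only pairs from $V_0$. It then expresses $s$ through the constants $\kappa$, $b$ and $\tau_j$, in one of finitely many ways. So $a_i=a+s\tau_i$ takes only finitely many values, and the eigenvalues are constant by continuity.
\end{proof}

\subsection{Reflections}\label{reflections}

Write $v_\alpha$ for the distinct curvature normals and $D_\alpha$ for their generalized eigenspaces. Call $v_\alpha$ \emph{regular} if it is real and all $S_\eta$ are scalar on $D_\alpha$. In case (L), apply the normal form of Appendix \ref{app} to a generic $S_\eta$. It gives
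$$TM=D_0\oplus\bigoplus_{\alpha\ne0}D_\alpha .$$
Here the $D_\alpha$ with $\alpha\neq0$ are spacelike and their normals are regular. The block $D_0$ has index one. It belongs either to one real normal $v_0$ or to a conjugate pair $v_0,\bar v_0$. In case (D) we assume in this subsection that all curvature normals are regular, which will be proved in Section \ref{proof2}.

\begin{Lemma}\label{reflect}
Let $v_\alpha$ be regular.

(1) If $v_\alpha$ is null, it is orthogonal to every curvature normal.

(2) If $v_\alpha$ is not null, the reflection $R_\alpha$ of $\nu$ in $v_\alpha^\perp$ permutes the lines $\C v_j$.

(3) In case (L), if $\alpha\ne0$, $v_\alpha$ is spacelike and $v_0$ is real, then $\ip{v_\alpha}{v_0}=0$.
\end{Lemma}

\begin{proof}
(1) Apply Proposition \ref{cartan}(3) with a generic $S_{\eta_0}$ and $\V=D_\alpha$. Collect the terms with $v_j=v_\alpha+t_jw$ for a fixed direction $w$. Each of them equals $\ip{v_\alpha}w/\ip w\eta$, and no other term has a pole along $\ip w\eta=0$. Hence $\ip{v_\alpha}w=0$.

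(2) Choose $\zeta\in v_\alpha^\perp$ orthogonal to no other curvature normal. Apply Lemma \ref{focal} with $\V=D_\alpha$, and fix a fibre. The fields $\eta\in v_\alpha^\perp$ are constant on it. Therefore so is their orthogonal complement
$$W=dY(D_\alpha)\oplus\R v_\alpha$$
in the normal space of $F$. On the fibre we have $dv_\alpha=-\ip{v_\alpha}{v_\alpha}dY$. So $v_\alpha$ maps the fibre onto an open subset of the quadric
$$\mathcal Q=\{w\in W:\ip ww=\ip{v_\alpha}{v_\alpha}\}.$$

Fix $\eta\in v_\alpha^\perp$ and $c\in\R$. For $w$ in that open subset, $\tilde S_{\eta+cw}$ has the eigenvalues
\begin{equation}\label{focaleig}
-\frac{\ip{v_j}{\eta+cv_\alpha}}{\ip{v_j}\zeta},\qquad v_j\ne v_\alpha ,
\end{equation}
and these do not depend on $w$. The characteristic polynomial of $\tilde S_{\eta+cw}$ is polynomial in $w$, and the complexification of $\mathcal Q$ is irreducible. So this polynomial is constant on $\mathcal Q$. Comparing $w$ with $-w$, we see that the list \eqref{focaleig} is unchanged when $c$ changes sign. Thus $R_\alpha$ permutes the vectors $v_j/\ip{v_j}\zeta$.

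(3) Now $W$ is Euclidean, so $\mathcal Q$ is a connected sphere. Choose $\eta$ and $c\ne0$ so that distinct normals give distinct numbers \eqref{focaleig}, both for $c$ and for $-c$. Along a path from $w$ to $-w$, the operators $\tilde S_{\eta+cw}$ are self-adjoint on one space of index one and have a fixed characteristic polynomial. Their generalized eigenspaces therefore vary continuously and keep their signatures. At both ends of the path, the generalized eigenspace of index one is $dY(D_0)$. Hence $\ip{v_0}{\eta+cv_\alpha}=\ip{v_0}{\eta-cv_\alpha}$.
\end{proof}

\begin{Lemma}\label{plane}
Two distinct regular curvature normals that are not orthogonal span a positive definite plane.
\end{Lemma}

\begin{proof}
Call them $v_\alpha$ and $v_\beta$. By Lemma \ref{reflect}, they are not null, and some power of $R_\alpha R_\beta$ fixes both. On their span, $R_\alpha R_\beta$ thus has finite order. It has determinant $1$ and is not scalar. So its trace
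$$\frac{4\ip{v_\alpha}{v_\beta}^2}{\ip{v_\alpha}{v_\alpha}\ip{v_\beta}{v_\beta}}-2$$
lies in $(-2,2)$. The Gram determinant is therefore positive. Since $\nu$ has index one, the plane is positive definite.
\end{proof}

\subsection{The real case}\label{realcase}

Assume (L), with $v_0$ real. We claim that $\ip{v_\alpha}{v_0}=0$ for every $\alpha\ne0$. For null or spacelike $v_\alpha$ this is Lemma \ref{reflect}. Suppose that $v_\alpha$ is timelike and not orthogonal to $v_0$. Then $R_\alpha v_0$ is proportional to a normal $v_\beta$ with $\beta\ne0,\alpha$, and $\ip{v_\alpha}{v_\beta}\ne0$. This contradicts Lemma \ref{plane}.

Next suppose that $v_0$ lies in the span of the other normals. Then $v_0$ is null, and there are at least two other normals. They lie in the semidefinite plane $v_0^\perp$ but not in its radical $\R v_0$, so they are not orthogonal. This contradicts Lemma \ref{plane} again.

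Thus Theorem \ref{char} applies to $v_0$. If $\dim D_0\ge2$, part (b) gives a null scroll. If $\dim D_0=1$, part (a) gives a degenerate null scroll. This is case (1) of Theorem \ref{main}.

\subsection{The complex case}

Assume (L), with $v_0$ not real. All $S_\eta$ are then diagonalizable over $\C$. Let $P\subset\nu$ be the plane spanned by the real and imaginary parts of $v_0$.

Each $v_\alpha$ with $\alpha\ne0$ lies in $P$ or in $P^\perp$. For null $v_\alpha$ this is Lemma \ref{reflect}(1). Otherwise $R_\alpha$ permutes the only two non-real lines $\C v_0$ and $\C\bar v_0$. So it preserves $P$, and the claim follows.

If all $v_\alpha$ lie in $P$, then $S_\zeta=0$ for $\zeta\in P^\perp$, and Lemma \ref{iso} gives case (2). Otherwise some $v_\beta\notin P$ spans $P^\perp$. It is not null, and all the other normals lie in $P\otimes\C$. Theorem \ref{char}(a), applied to $v_\beta$, gives a standard extension of a timelike isoparametric hypersurface $L$ of a non-flat space form. This is case (3).

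In both cases $b_0$ is not real. Otherwise $v_0-\bar v_0$ would be a nonzero multiple of $Y$, and $P^\perp$ would be spanned by $\xi+b_0Y$. By \eqref{normals} this line contains no curvature normal. All normals would then lie in $P\otimes\C$, giving $B=b_0I$.

The converse assertion is clear in case (2), and it was proved in Section \ref{examples} in cases (1) and (3). This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{number}]
We are in case (1). So $r-1$ is the number of distinct nonzero principal curvatures of $L$. In Euclidean or hyperbolic space, $L$ has at most two principal curvatures, and in Euclidean space at most one of them is nonzero \cite{CR}.

In the unit sphere, the principal curvatures of $L$ are $\cot(\theta+j\pi/g)$, $0\le j<g$, with $0<\theta<\pi/g$ and $g\in\{1,2,3,4,6\}$. All these values of $g$ occur \cite{Mu,CR}. For even $g$ none of the principal curvatures vanishes. This gives the list of values of $r$. Example \ref{jordan} realizes each of them with a Jordan block.

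Finally, suppose $S_\zeta=0$ for some $\zeta\ne0$. Then the curvature normals do not span $\nu$. Since $v_0$ is not in the span of the others, there is only one other, and $r=2$. The last assertion now follows from Lemma \ref{iso}.
\end{proof}

\section{Dupin hypersurfaces in arbitrary signature}\label{proof2}

Let $x$ be as in Theorem \ref{dupin}. Choose the lift with $\tr B^2=1$. The $b_i$ have constant difference ratios, constant sum and constant sum of squares, so they are constant. The curvature sphere belonging to $b_i$ is $\xi+b_iY$. By \eqref{structure}, its derivative along an eigenvector $X$ for $b_i$ is $-C(X)Y$. The Dupin condition therefore says that $C=0$. This is the observation of \cite{RT}.

So we are in case (D), and Proposition \ref{constant} applies. In indefinite signature $A$ could still have Jordan blocks or non-real eigenvalues. We exclude both.

\begin{Proposition}\label{semisimple}
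In case (D), the operator $A$ is diagonalizable over $\R$.
\end{Proposition}

\begin{proof}
Suppose that $A$ has a nontrivial Jordan block with eigenvalue $a$ on $\ker(B-bI)$. In the notation of \eqref{line}, Proposition \ref{cartan}(4) says that
$$\sum_j\left(\frac1{\tau_j(1+ts_j)}+\frac{t\,(\kappa+\tau_j(b+s_j))}{\tau_j^2(1+ts_j)^2}\right)=0 .$$
The functions $(1+ts)^{-1}$ and $t(1+ts)^{-2}$, $s\in\C$, are linearly independent. Hence, for each slope $s$ that occurs,
$$\sum_{s_j=s}\tau_j^{-1}=0,\qquad \kappa\sum_{s_j=s}\tau_j^{-2}=0 .$$
The $\tau_j$ are real, so $\kappa=0$. Then \eqref{line} gives $s=-b$. Thus all pairs with $b_j\ne b$ lie on one line through $(a,b)$, and the $\tau_j$ take at least two values.

On this line $\ip{v_i}{v_j}=\tau_i\tau_j$, where $(a,b)$ itself has $\tau=0$. Choose $i$ with $\tau_i^{-1}$ maximal. Identity \eqref{line}, at $(a_i,b_i)$ and along this line, becomes
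$$\sum_{\tau_j\ne0,\tau_i}\frac1{\tau_i^{-1}-\tau_j^{-1}}=0 .$$
This is a nonempty sum of positive terms, a contradiction.

Now suppose that $v$ is a non-real curvature normal, with pair $(a,b)$. Take a normal $v'$ with $b'\ne b$. We claim that $\ip v{v'}=0$. If the complex line through their pairs contains no third pair, this is \eqref{line}.

Otherwise, on that line $m_j=\operatorname{Im}a_j$ is a nonzero real affine function of $b_j$. The imaginary part of \eqref{line}, at each pair $(a_i,b_i)$ of the line, is
$$\sum_j\frac{m_i+m_j}{b_j-b_i}=0,$$
the sum running over the other pairs on the line. If $m$ is constant, this fails for the smallest $b_i$. If not, it is equivalent to
$$\sum_j\frac{m_j^2-m_i^2}{(m_j-m_i)^2}=0 .$$
Since $m$ takes at least three values, this fails when $|m_i|$ is maximal. So there is no third pair, and the claim holds.

The same argument applies to $\bar v$. Hence $v'$ is orthogonal to $v-\bar v$, which is a nonzero multiple of $Y$. This contradicts \eqref{normals}.
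\end{proof}

\begin{proof}[Proof of Theorem \ref{dupin}]
By Proposition \ref{semisimple}, all curvature normals are regular. If they do not span $\nu$, then $S_\zeta=0$ for some $\zeta\ne0$, and Lemma \ref{iso} applies.

Suppose that they span $\nu$. By Lemma \ref{reflect}(1), none of them is null. The reflections $R_\alpha$ permute the finitely many unit vectors on the lines $\R v_\alpha$, so they generate a finite subgroup of $O(2,1)$. Such a group has a fixed point in the hyperbolic plane, that is, it preserves a timelike line of $\nu$. Each $v_\alpha$ lies on this line or is orthogonal to it. Hence one normal is timelike and is orthogonal to all the others. Theorem \ref{char}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{timelikedupin}]
By Proposition \ref{semisimple}, $v_0$ is regular. By Section \ref{realcase}, Theorem \ref{char}(a) applies to it. Since $T$ has index one, $L$ is Riemannian. Since $r\geq3$, the space $Q_H$ is not flat.
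\end{proof}

\appendix
\section{Codazzi tensors in indefinite signature}\label{app}

\subsection{Self-adjoint operators in Lorentzian signature}

Write $X\odot X'$ for the operator $\ip X\cdot X'+\ip{X'}\cdot X$. We use the standard normal form \cite{ON,Ma}. A self-adjoint operator $S$ on a space of index one splits it orthogonally into spacelike eigenspaces and one block $V_0$ of index one. The block $V_0$ is either a plane with non-real eigenvalues or a real generalized eigenspace. In the second case the nilpotent part of $S$ is $0$, $\pm\, l\odot l$ or $l\odot w$, where $l$ is null and $w\perp l$ is a unit vector.

\begin{Lemma}\label{algebra}
(1) Let $S$ be self-adjoint, and either diagonalizable or defined on a space of index one. Let $P$ be self-adjoint and commute with $S$. Then $P$ is the sum of a polynomial in $S$ and of terms $X\odot X'$, where $X,X'$ are complex eigenvectors of $S$ for a common eigenvalue.

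(2) Let $\mathcal N\ne0$ be a linear space of nilpotent self-adjoint operators on a space of index one. Then there is a unique null line $\R l$ with $\mathcal N\subset l\odot l^\perp$. In particular, the elements of $\mathcal N$ commute.
\end{Lemma}

\begin{proof}
(1) The operator $P$ preserves the generalized eigenspaces of $S$, and the claim is clear on those where $S$ is scalar. Let $K\ne0$ be the nilpotent part of $S$ on $V_0$. Since $K$ or $K^2$ is a nonzero multiple of $l\odot l$, we have $Pl=cl$ for some $c$.

If $K=\pm\, l\odot l$, then $P-cI$ annihilates the image of $K$. If $K=l\odot w$, commutation gives $(P-cI)w=c'l$, and $P-cI-c'K$ annihilates the image of $K$. A self-adjoint operator on $V_0$ that annihilates the image of $K$ lies in $\ker K\odot\ker K$.

(2) Let $K=l\odot w$ and $K'=l'\odot w'$ be nonzero elements of $\mathcal N$, with $w\perp l$ and $w'\perp l'$. Suppose that $l$ and $l'$ are independent, and normalize $\ip l{l'}=1$. Write $w=cl+w_1$ and $w'=c'l'+w_1'$, with $w_1,w_1'\perp l,l'$. The traces of $K^2K'$, $KK'^2$ and $KK'$ vanish, which gives
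$$c'|w_1|^2=0,\qquad c|w_1'|^2=0,\qquad 2cc'+\ip{w_1}{w_1'}=0 .$$
Hence $c=c'=0$, and $w,w'$ are nonzero orthogonal spacelike vectors. Then $K+K'$ permutes the lines of $l,w',l',w$ cyclically, so it is not nilpotent. This is a contradiction.

So we may take $l'=l$. Then $KK'=\frac12\ip w{w'}\,l\odot l=K'K$.
\end{proof}

\begin{Lemma}\label{kundt}
Let $K=l\odot w$ be a nonzero nilpotent Codazzi tensor of constant rank on a Lorentzian manifold. Then $\nabla_Xl\in\R l$ for $X\in l^\perp$. In particular, $l^\perp$ is autoparallel.
\end{Lemma}

\begin{proof}
The tensor $\Theta=\nabla K$ is totally symmetric. Let $X,X',X''\in l^\perp$, put $\chi(X,X')=\ip{\nabla_Xl}{X'}$, and take $k$ with $\ip kl=1$. We must show that $\chi=0$.

If $w=\pm l$, then $\pm2\chi(X,X')=\Theta(X,X',k)=\Theta(k,X,X')=0$.

Let $w$ be a unit vector. Then $\chi(X,w)=-\Theta(X,l,k)=-\Theta(k,l,X)=0$. Also
$$\Theta(X,X',X'')=\chi(X,X')\ip w{X''}+\chi(X,X'')\ip w{X'} .$$
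So $\chi(X,X')=\Theta(X,X',w)$ is symmetric, and hence $\chi(w,\cdot)=0$. The displayed formula now gives $\chi(X,X')=\Theta(w,X,X')=0$.
\end{proof}

\subsection{The Cartan identity}

We keep the notation of Section \ref{invariants}. The curvature normals are not assumed to be constant.

\begin{Proposition}\label{cartan}
Let $S=S_{\eta_0}$ have constant eigenvalues and constant Jordan type. Assume that $S$ is diagonalizable or that $M$ is Lorentzian. Let $\V=\ker(S-\lambda I)$ be a nondegenerate real eigenspace, and put $\Hh=\V^\perp$.

(1) $\V$ is autoparallel.

(2) The joint eigenvalues of the $S_\eta$ on $\Hh$ are constant along $\V$. Those on $\V$ are constant along $\Hh$.

(3) Let $v$ be a curvature normal belonging to $\V$, and let $v_j$ run through those belonging to $\Hh$. Then, as a rational function of $\eta$,
$$\sum_j\frac{\ip v{v_j}}{\ip{v_j-v}\eta}=0 .$$

(4) Let $S=B$, and suppose that $A|_\V$ has a nontrivial Jordan block belonging to $v$. Then, for $\eta=\xi-tN$,
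$$\sum_j\left(\frac1{\ip{v_j-v}\eta}+\frac{t\,\ip v{v_j}}{\ip{v_j-v}\eta^2}\right)=0 .$$
\end{Proposition}

\begin{proof}
Let $U,U'$ be sections of $\V$. For every $X$,
$$0=\ip{(\nabla_XS)U}{U'}=\ip{(\nabla_US)U'}X=\ip{(\lambda-S)\nabla_UU'}X .$$
This proves (1).

Define the splitting tensor by $C_UX=-(\nabla_XU)_\Hh$ for $X\in\Hh$, and let $P=S_\eta$. The Codazzi equation $(\nabla_UP)X=(\nabla_XP)U$ and the Gauss equation \eqref{gauss} give, on $\Hh$,
\begin{equation}\label{riccati}
\nabla_UP=PC_U-C_{PU},\qquad (\nabla_UC)_{U'}=C_{U'}C_U+S_{h(U,U')} .
\end{equation}

We claim that
\begin{equation}\label{trace}
\tr(\Psi C_U)=0\quad\text{for every self-adjoint $\Psi$ on $\Hh$ that commutes with $S$.}
\end{equation}
By \eqref{riccati}, $\nabla_US=(S-\lambda)C_U$. The traces of the powers of $S$ are constant, and $S-\lambda$ is invertible on $\Hh$. So \eqref{trace} holds for polynomials in $S$. If $X,X'$ are eigenfields for a common eigenvalue $\lambda'\ne\lambda$, then
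$$0=\ip{(\nabla_US)X}{X'}=(\lambda'-\lambda)\ip{C_UX}{X'} .$$
Lemma \ref{algebra}(1) now gives \eqref{trace}.

By \eqref{riccati} and \eqref{trace}, the functions $\tr(P|_\Hh)^k$ are constant along $\V$. For $X\in\Hh$, part (1) gives $\ip{(\nabla_XP)U}{U'}=\ip{(\nabla_UP)U'}X=0$. So the functions $\tr(P|_\V)^k$ are constant along $\Hh$. This proves (2).

For (3), fix a point and a joint eigenvector $U\in\V\otimes\C$ for $v$. Choose $U'$ with $\ip U{U'}=1$, so that $h(U,U')=v$. Take $\eta$ near $\eta_0$, and let $\mu$ be the value of $\ip v\eta$ at the point. Treating $\mu$ as a constant, put $\Psi=(P|_\Hh-\mu)^{-1}$ near the point. At the point, \eqref{riccati} gives $\nabla_U\Psi=-C_U\Psi$. Differentiating $\tr(\Psi C_{U'})=0$ along $U$, we obtain
\begin{equation}\label{first}
0=\tr\big(-C_U\Psi C_{U'}+\Psi C_{U'}C_U+\Psi S_v\big)=\tr(\Psi S_v).
\end{equation}
Since $\Psi$ and $S_v$ commute, this is (3).

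For (4), choose $U$ together with $W\in\V\otimes\C$ such that $(A-a)W=U$. Here $P=B+tA$, so
$$(P-\mu)W=tU,\qquad S_{h(W,U')}=\ip W{U'}S_v+I .$$
By \eqref{riccati},
$$\nabla_W\Psi=-C_W\Psi+t\Psi C_U\Psi,\qquad \nabla_U\Psi^2=-C_U\Psi^2-\Psi C_U\Psi .$$
Differentiate $\tr(\Psi C_{U'})=0$ along $W$, and $\tr(\Psi^2C_{U'})=0$ along $U$. Using \eqref{first}, we get
$$t\tr(\Psi C_U\Psi C_{U'})+\tr\Psi=0,\qquad \tr(\Psi C_U\Psi C_{U'})=\tr(\Psi^2S_v).$$
Hence $\tr\Psi+t\tr(\Psi^2S_v)=0$, which is (4).
\end{proof}

\end{document}
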